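\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spn}{\operatorname{span}}

\title{Toric structures on arbitrary staged tree models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A staged tree model has toric structure if its prime ideal becomes binomial after a linear change of coordinates. G\"orgen, Maraj and Nicklasson gave sufficient conditions for this. We prove a necessary and sufficient one for all staged trees, squarefree or not: the model must become monomial under a block triangular change of its parameters. For one-stage trees we prove the converse of their subtree-inclusion theorem, up to a linear substitution of the labels. For a larger class we give a combinatorial criterion for the normalisation to be toric. Toric structure itself depends on the base field: every Galois number field is the smallest field over which some binary staged tree is toric.
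\end{abstract}

\section{Introduction}

A \emph{staged tree} \cite{SA} is a rooted tree $\T$ whose internal vertices are partitioned into \emph{stages}. The edges leaving any vertex of the stage $c$ carry the labels $\theta_{c,1},\dots,\theta_{c,k_c}$, which stand for conditional probabilities. If $m_v$ is the product of the labels on the path from the root to $v$, the \emph{staged tree model} is
\[
\mathcal M_\T=\Bigl\{(m_v)_{v\text{ a leaf}}\ \Big|\ \theta_{c,i}>0\text{ and }\textstyle\sum_i\theta_{c,i}=1\text{ for every stage }c\Bigr\}.
\]
It has \emph{toric structure} if its homogeneous prime ideal is generated by binomials after a linear change of variables. Balanced trees need no change of variables \cite{DG}. G\"orgen, Maraj and Nicklasson proved that trees with the subtree-inclusion property (SIP) have toric structure, and more generally so do balanced trees to whose leaves one attaches trees with new, SIP stages \cite[Theorems~5.3 and~5.4]{GMN}.

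These conditions are not necessary. Consider a Markov chain which leaves its first state with probability $x$ and its second state with probability $y$. Two steps from the first state give the model
\[
\bigl((1-x)^2,\ (1-x)x,\ xy,\ x(1-y)\bigr),
\]
which is not covered by those theorems. Its coordinates span the same vector space as $1,x,x^2,xy$, so it is toric. The tree is not \emph{squarefree}, meaning that some stage occurs twice on one path. This is typical of processes that run over time.

Not all staged trees are toric. Nicklasson found a non-toric Bayesian network \cite{N}, and Maraj and Pal a non-toric tree with a single stage \cite{MP}. Kahle and Vill \cite{KV} turned the Lie algebra method of \cite{MP} into an algorithm which tests a given ideal over $\mathbb C$. Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite{BDGMM} gave a randomised polynomial-time test that starts from a parametrisation, and used it to list further small non-toric trees. A sufficient condition for parametrisations indexed by posets is given in \cite{GKS}. These works leave open what form a toric structure on a staged tree can take.

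We answer this question with no hypothesis on the tree. By Theorem~\ref{thm:main}, every toric structure is obtained as follows. The stages are merged into blocks, by a version of the resize operation, and the blocks are ordered. Then the parameters of each block undergo a projective linear transformation whose coefficients depend only on earlier blocks. The same conclusion holds if merely the normalisation of the variety is toric. The main step is to show that the Newton polytopes of the stages have mixed volume one. This lets us apply the classification of such polytopes due to Esterov and Gusev \cite{EG}.

The paper has the following structure. Section~\ref{sec:prelim} sets up the tools and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:rec} treats a class of trees which we call recurrent, and which contains all one-stage trees. For these we decide combinatorially whether the normalisation is toric. We also show that a time-homogeneous Markov chain with at least two steps is toric exactly when it has two states. In Section~\ref{sec:one} we prove that the toric one-stage trees are precisely the SIP-trees, up to a linear substitution of the labels. Section~\ref{sec:field} shows that no criterion for toric structure can be independent of the base field. In particular, some staged trees are toric over $\mathbb C$ but not over $\R$. Section~\ref{sec:further} says what remains open.

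\section{Staged tree models}\label{sec:prelim}

We work over a field $K$ of characteristic zero. The torus of a toric variety is always split over $K$.

\subsection{Combinatorics of staged trees}

We assume that every internal vertex has $k_c\ge2$ children, and that different stages have different labels. Put $n_c=k_c-1$. For a set $S$ of stages put $n_S=\sum_{c\in S}n_c$, and let $n$ be the sum over all stages. Let $R$ be the $K$-algebra generated by the labels, subject to the relations $\sum_i\theta_{c,i}=1$. It is a polynomial ring in $n$ variables, for which we may take any $n_c$ labels of each stage $c$. Let $F$ be its field of fractions. We write $W_c\subset R$ for the span of the labels of $c$. Note that $1\in W_c$.

A label \emph{guards} the stage $c$ if it lies on the path from the root to every vertex of that stage. If a label of $e$ guards $c$, then some vertex of $e$ is closer to the root than all vertices of $c$. So this relation between stages has no cycles.

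A \emph{block} is a non-empty set $B$ of stages, each of which is either \emph{unattached}, or \emph{attached} to one label that guards it and belongs to a stage of $B$. Put $\eta_c=1$ if $c$ is unattached, and $\eta_c=\eta_e\theta$ if $c$ is attached to the label $\theta$ of $e$. The space of the block is
\[
H_B=\sum_{c\in B}\eta_cW_c .
\]
It has dimension $n_B+1$, and the ratios of its elements generate the same field as the labels of $B$. For instance, attaching a stage with labels $y,1-y$ to the label $x$ of a binary stage gives $H_B=\spn(1-x,\,xy,\,x(1-y))$. These are the labels produced by the resize operation of \cite{GS}.

Finally, $\T$ is an \emph{SIP-tree} if each stage has an index $i$ with the following property. At every vertex of that stage, the subtree below each child contains a copy, rooted at that child, of the subtree below the $i$-th child. This holds in particular when the first child of every vertex is a leaf.

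\subsection{Algebra of staged trees}

Let $V=V_\T\subset R$ be the span of the $m_v$ over all leaves $v$. It contains $m_v$ for every vertex $v$. In particular $1\in V$, and
\[
m_vW_c\subseteq V\qquad\text{for every vertex $v$ of the stage $c$.}
\]
Hence the ratios of elements of $V$ generate $F$. The prime ideal of $\T$ is the kernel of the map $\varphi_\T\colon K[p_v\mid v\text{ a leaf}]\to R[z]$, $p_v\mapsto zm_v$. We denote the image by $A_\T$ and put $X_\T=\operatorname{Proj}A_\T$. The tree has \emph{toric structure over $K$} if $\ker\varphi_\T$ is generated by binomials after a $K$-linear change of variables.

By \emph{coordinates} we mean elements $t=(t_1,\dots,t_n)$ with $F=K(t)$. Fix coordinates, and let $W\subset F$ be a non-zero finite-dimensional subspace. Choose $\zeta_W\in F$ such that $\zeta_WW$ consists of Laurent polynomials with no common factor in $K[t^{\pm1}]$. This determines $\zeta_W$ up to a scalar and a monomial. Let $Q(W)$ be the convex hull of the exponents occurring in $\zeta_WW$, and put
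\[
\widehat W=\zeta_W^{-1}\spn\{t^a\mid a\in Q(W)\cap\Z^n\}\supseteq W .
\]
All valuations $\nu$ of $F$ are real-valued and trivial on $K$, and $\nu(W)$ is the least value of $\nu$ on $W$. We call $W$ \emph{monomial} if $\zeta_WW$ is spanned by monomials, and \emph{nearly monomial} if $\nu(W)=\nu(\widehat W)$ for all $\nu$. Since $\nu(t^a)$ is linear in $a$, monomial spaces are nearly monomial.

\begin{lem}\label{lem:dict}
Let $\T$ be a staged tree.
\begin{enumerate}
\item $\T$ has toric structure if and only if $V$ is monomial in some coordinates.
\item The normalisation of $X_\T$ is toric if and only if $V$ is nearly monomial in some coordinates.
\item If $A_\T$ is normal and $V$ is nearly monomial, then $V$ is monomial.
\end{enumerate}
\end{lem}

\begin{proof}
1. Suppose $\ker\varphi_\T$ is binomial in the variables $\ell_i$. Write $\varphi_\T(\ell_i)=zf_i$, with $f_1\neq0$. The non-zero ratios $f_i/f_1$ generate a free abelian subgroup of $F^*/K^*$. Lift a basis of it to $t_1,\dots,t_r\in F$, so that $f_i=\gamma_if_1t^{a_i}$ with $\gamma_i\in K$. Every binomial in $\ker\varphi_\T$ is also killed by $\ell_i\mapsto\gamma_iy_0y^{a_i}$, where $y_0,\dots,y_r$ are indeterminates. The image of this map has dimension $r+1$, so $r\le n$. As the $t_i$ generate $F$, they are coordinates, and $V$ is monomial in them. For the converse, take as new variables preimages of a monomial basis of $V$, together with a basis of the linear forms in $\ker\varphi_\T$.

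2. Let $Y$ be the normal toric variety of the polytope $Q(V)$. Then $\zeta_V\widehat V$ is the space of sections of an ample, globally generated line bundle on $Y$ \cite[Chapter~6]{CLS}. We have $\nu(V)>\nu(\widehat V)$ exactly when the centre of $\nu$ is a base point of $V$. So $V$ is nearly monomial if and only if it has no base points on $Y$. In that case it defines a finite birational morphism $Y\to X_\T$, which is the normalisation. Conversely, if the normalisation is toric, then $V$ is a base-point-free space of sections of an ample line bundle on it, and every such bundle comes from a lattice polytope.

3. The section ring of the line bundle in part~2 is finite over $A_\T$ and has the same field of fractions. Hence it equals $A_\T$, and $V=\widehat V$.
\end{proof}

The next lemma gives information on coordinates that we do not yet know.

\begin{lem}\label{lem:hull}
Let $U$ be nearly monomial, and let $fW\subseteq U$ with $f\neq0$. Then $\nu(fg)\ge\nu(U)$ for every $g\in\widehat W$ and every valuation $\nu$.
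\end{lem}

\begin{proof}
Write $\zeta_Uf=u\zeta_W$. The space $u\zeta_WW$ consists of Laurent polynomials and $\zeta_WW$ has no common factor, so $u$ is a Laurent polynomial. Newton polytopes add under multiplication. Multiplying $u$ by a general element of $\zeta_WW$ therefore gives $\operatorname{Newt}(u)+Q(W)\subseteq Q(U)$. Thus $f\widehat W\subseteq\widehat U$.
\end{proof}

We mostly use the lemma as follows. If $U$ lies in a polynomial ring with field of fractions $F$, then so does $fg$. Moreover, for any real weights on the variables, no term of $fg$ has smaller weight than all terms occurring in $U$. In particular, degree bounds for $U$ hold for $fg$.

\begin{lem}\label{lem:forms}
Let $H_1,\dots,H_r$ be monomial spaces, with bases $(\tau_{j,i})_i$ such that the $\zeta_{H_j}\tau_{j,i}$ are monomials. Suppose the ratios $\tau_{j,i}/\tau_{j,1}$, $i>1$, are algebraically independent. Let $U\subseteq H_1^{d_1}\cdots H_r^{d_r}$ have no common factor as a space of multihomogeneous forms in $\tau$. Then $U$ is monomial if and only if it is spanned by monomials in $\tau$. It is nearly monomial if and only if $\nu(U)$ is always the least value of $\nu$ on the monomials in $\tau$ that occur in $U$.
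\end{lem}

\begin{proof}
The ring $K[t^{\pm1}]$ is free over the Laurent ring in the ratios, so elements without a common factor in the latter have none in the former. Hence we may take $\zeta_U=\prod_j\zeta_{H_j}^{d_j}$.
\end{proof}

\section{The toric structures of an arbitrary staged tree}\label{sec:main}

Partition the stages into blocks $B_1,\dots,B_r$. Let $F_j\subseteq F$ be the field generated by the labels of $B_1,\dots,B_j$, with $F_0=K$. For each $j$ choose an $F_{j-1}$-basis $\ell_{j,0},\dots,\ell_{j,n_{B_j}}$ of the $F_{j-1}$-span of $H_{B_j}$. The ratios $\ell_{j,i}/\ell_{j,0}$ with $i\ge1$ are coordinates. We call coordinates of this form \emph{triangular}.

\begin{thm}\label{thm:main}
Let $\T$ be any staged tree. If $V_\T$ is nearly monomial in the coordinates $t$, then $t$ is triangular after an invertible monomial substitution. Consequently:
\begin{enumerate}
\item $\T$ has toric structure if and only if $V_\T$ is monomial in some triangular coordinates;
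\item the normalisation of $X_\T$ is toric if and only if $V_\T$ is nearly monomial in some triangular coordinates.
\end{enumerate}
\end{thm}

\begin{ex}
For an SIP-tree, the coordinates of \cite{GMN} make every stage a block, with basis $1,\theta_{c,2},\dots,\theta_{c,k_c}$. For the balanced model $p_{ijl}=\pi_ia_{ij}b_{jl}$ of three binary variables, $V$ is monomial in
\[
b_{11},\quad b_{21},\quad \frac{a_{12}}{a_{11}},\quad\frac{a_{22}}{a_{21}},\quad\frac{a_{21}\pi_2}{a_{11}\pi_1}.
\]
Here the root is the last block, and its basis has coefficients from earlier blocks. Blocks with many stages will appear in Section~\ref{sec:field}.
\end{ex}

For the rest of this section, $V$ is nearly monomial in $t$. We write $\zeta_c=\zeta_{W_c}$ and $Q_c=Q(W_c)$.

\subsection{The Newton polytopes of the stages}

Mixed volumes are normalised so that a unimodular simplex has volume one. We need the following results on $n$ lattice polytopes in $\R^n$. The first is due to Bernstein \cite{B}. The next two are classical, see \cite[Propositions~1 and~2]{EG}, and the last is part of \cite[Theorem~1]{EG}.
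\begin{enumerate}
\item[(a)] Let $g_1,\dots,g_n$ be Laurent polynomials over $\overline K$. Suppose that for no non-zero $\omega\in\Z^n$ do their $\omega$-initial forms have a common zero in the torus. Then the number of their common zeros in the torus, with multiplicity, is the mixed volume of their Newton polytopes.
\item[(b)] The mixed volume is non-zero if and only if any $l$ of the polytopes have a Minkowski sum of dimension at least $l$.
\item[(c)] If $l$ of the polytopes are parallel to a rational subspace of dimension $l$, then the mixed volume is their mixed volume times that of the images of the others in the quotient.
\item[(d)] If the mixed volume is one, then for some $l\ge1$ there are $l$ of the polytopes which are translates of faces of one unimodular $l$-dimensional simplex.
\end{enumerate}

\begin{prop}\label{prop:mv}
The polytopes $Q_c$, each taken $n_c$ times, have mixed volume one.
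\end{prop}

\begin{proof}
We may assume $K=\overline K$. Let $\psi\colon Y\to X_\T$ be the normalisation from Lemma~\ref{lem:dict}, and let $\alpha$ be a general point of the torus of $Y$. The elements of $\zeta_cW_c$ vanishing at $\alpha$ form a general hyperplane. A general basis $g_{c,1},\dots,g_{c,n_c}$ of it therefore consists of polynomials with Newton polytope $Q_c$. The $n$ functions $g_{c,i}/\zeta_c$ are local parameters at $\alpha$.

For a vertex $v$ of stage $c$ write $\zeta_Vm_v=u_v\zeta_c$. As in Lemma~\ref{lem:hull}, $u_v$ is a Laurent polynomial. Let $Z\subseteq\zeta_VV$ be the span of all products $u_vg_{c,i}$. Since $\zeta_c$ and the $g_{c,i}$ span $\zeta_cW_c$, for each child $w$ of $v$ the element $\zeta_Vm_w$ is a scalar multiple of $\zeta_Vm_v$ modulo $Z$. Going back to the root, we see that $Z$ has codimension at most one. So $Z$ consists of all elements of $\zeta_VV$ that vanish at $\alpha$. Its zero set on $Y$ is $\psi^{-1}(\psi(\alpha))=\{\alpha\}$.

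Hence $\alpha$ is the only common zero of the $g_{c,i}$ in the torus, and it is simple. Suppose their initial forms for some $\omega\ne0$ had a common zero $\beta$ in the torus. The terms of $u_vg_{c,i}$ on the $\omega$-minimal face of $Q(V)$ add up either to zero or to $\operatorname{in}_\omega(u_v)\operatorname{in}_\omega(g_{c,i})$. So all of $Z$ would vanish at the boundary point $\lim_{s\to0}s^\omega\beta$ of $Y$, which is impossible. Now apply (a).
\end{proof}

\subsection{From polytopes to blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two consequences follow from the first assertion and Lemma~\ref{lem:dict}. We prove the first assertion in four steps.

\medskip\noindent\emph{Step 1: the partition.}
By (b) we have $\dim\sum_{c\in S}Q_c\ge n_S$ for every set $S$ of stages, with equality for the set of all stages. Let $B_1$ be a minimal non-empty set with equality. By (c) its polytopes have mixed volume one, so (d) applies to them. If $S$ is the set of stages of the $l$ polytopes given by (d), then $l\le n_S\le\dim\sum_{c\in S}Q_c\le l$. By minimality $S=B_1$ and $l=n_{B_1}$. By (c) we can repeat the argument with the images of the remaining polytopes in the quotient by the subspace parallel to the simplex. This gives $B_2$, and so on.

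The edges at one vertex of each of the resulting simplices lift to a basis of $\Z^n$. After the corresponding monomial substitution, the coordinates are $t_{j,i}$ with $1\le i\le n_{B_j}$. Put $t_{j,0}=1$. For $c\in B_j$ we may multiply $\zeta_c$ by a monomial so that every monomial occurring in $\zeta_cW_c$ is some $t_{j,i}$ times a monomial in the coordinates $t_{j',i'}$ with $j'<j$. The field generated by the coordinates with first index at most $j$ then contains $F_j$ and has the same transcendence degree. It equals $F_j$, because $F_j$ is algebraically closed in $F$.

Now fix $j$, and write $B=B_j$, $E=F_{j-1}$ and $t_i=t_{j,i}$. For $S\subseteq B$, let $E[S]$ and $E(S)$ be the ring and the field generated over $E$ by the labels of $S$. Let $H$ be the $E$-span of $t_0,\dots,t_{n_B}$, so that $\zeta_c\in\zeta_cW_c\subseteq H$ for $c\in B$. Let $I_c$ be the set of indices $i$ for which $t_i$ occurs in $\zeta_cW_c$. The minimality of $B$ says the following.
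\begin{equation}\tag{$\star$}\label{eq:min}
\parbox{0.85\textwidth}{If $\emptyset\ne S\subsetneq B$, the ratios $t_i/t_{i'}$ with $i,i'\in I_c$ for some $c\in S$ have transcendence degree greater than $n_S$ over $E$.}
\end{equation}
For $i\in I_c$, the space $\widehat W_c$ contains a non-zero $E$-multiple of $t_i/\zeta_c$. It remains to make $B$ into a block such that $H$ is a multiple of the $E$-span of $H_B$.

\medskip\noindent\emph{Step 2: for $c,e\in B$, the ratio $\zeta_c/\zeta_e$ is an element of $E$ times a Laurent monomial in the labels of $B$.}
Let $\nu$ be the order of vanishing along an irreducible polynomial of $E[B]$ that is not an $E$-multiple of a label. We must show that $\nu(\zeta_c)$ does not depend on $c\in B$. For $v$ of stage $c$ we have $\nu(m_v)=0$, and $m_v\widehat W_c\subseteq R$ by Lemma~\ref{lem:hull}. Hence $\nu(t_i)\ge\nu(\zeta_c)$ for $i\in I_c$.

Let $S$ be the set of $c\in B$ where $\nu(\zeta_c)$ is largest, and put $I=\bigcup_{c\in S}I_c$. Suppose $S\ne B$. Then $|I|\ge n_S+2$ by \eqref{eq:min}. A label of $e\in B\setminus S$ has the form $\ell/\zeta_e$ with $\ell\in H$. Since $\nu(t_i)>\nu(\zeta_e)$ for $i\in I$, deleting these $t_i$ from $\ell$ and from $\zeta_e$ does not change the residue of the label. So the labels of $B\setminus S$ have the same residues as elements of the field $E(t_i/t_{i'}\mid i,i'\notin I)$. This field has transcendence degree $n_B-|I|\le n_{B\setminus S}-2$ over $E$. But on a hypersurface these labels have transcendence degree at least $n_{B\setminus S}-1$. Thus $S=B$.

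\medskip\noindent\emph{Step 3: a tree of linear forms.}
Define a directed graph $G$ as follows. Its nodes are the elements $\zeta_c$ and $\zeta_c\theta_{c,i}$ of $H$, for $c\in B$, up to factors from $E^*$. Each label $\theta_{c,i}$ gives an edge from $\zeta_c$ to $\zeta_c\theta_{c,i}$. So the stage $c$ contributes a star, whose nodes span an $E$-space of dimension $n_c+1$.

Regard the nodes as homogeneous linear forms in $t_0,\dots,t_{n_B}$. A Laurent monomial in the labels factors into nodes, with total exponent zero on each connected component of $G$. By Step~2 and unique factorisation, $G$ is connected. Order the stars so that each one after the first meets an earlier one. Each of them then adds at most $n_c$ to the dimension of the span of the nodes, and less if it shares two nodes with the earlier stars. The ratios of nodes generate $E(B)$, so the span has dimension $n_B+1$. Hence the nodes span $H$, and $G$ is a tree.

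\medskip\noindent\emph{Step 4: each label guards the stages beyond it in $G$.}
Let $\theta$ be a label of $c\in B$ and put $\eta=\zeta_c\theta$. Remove the edge $\theta$ from $G$ and consider the component containing $\eta$. Let $B''$ be the set of its stages and $H''$ the $E$-span of its nodes. Put $B'=B\setminus B''$, and let $H'$ be the $E$-span of the stars of $B'$. Then $H=H'+H''$ and $\dim H'\le n_{B'}+1$.

Let $\nu$ be the order of vanishing along $\theta$. It is non-negative on $H'/\zeta_c$. The ratios of the residues of $H'/\zeta_c$ include the residues of all labels of $B'$, and these have transcendence degree $n_{B'}-1$ over $E$. So the residues span a space of dimension at least $n_{B'}$, and the only elements of $H'/\zeta_c$ with residue zero are those of $E\theta$. As $H''\subseteq\eta E(B'')$, we obtain
\begin{equation}\label{eq:beyond}
\{f\in H\mid\nu(f)\ge\nu(\eta)\}=H''.
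\end{equation}

Let $S$ be the set of stages of $B''$ not guarded by $\theta$, and suppose $e\in S$. Choose a vertex $v$ of stage $e$ whose path avoids $\theta$. This path also avoids all stages guarded by $\theta$. Take $i\in I_e$, and let $g\in\widehat W_e$ be a non-zero $E$-multiple of $t_i/\zeta_e$. Since $m_vg\in R$, we have $\nu(t_i)\ge\nu(\zeta_e)=\nu(\eta)$. So \eqref{eq:beyond} gives $g\in E(B'')$, and in particular $g$ does not involve the stage $c$.

Choose variables for $R$ that include $\theta$. Give $\theta$ a weight equal to the depth of $\T$. Give the variables of the stages guarded by $\theta$ the weight $-1$, and all other variables the weight $0$. All terms occurring in $V$ have non-negative weight, hence by Lemma~\ref{lem:hull} so do those of $m_vg$. Thus
\[
g=\frac{(m_vg)|_{\theta=0}}{m_v|_{\theta=0}}
\]
involves no stage guarded by $\theta$, which means that $g\in E(S)$. This holds for all $e\in S$ and $i\in I_e$, contradicting \eqref{eq:min}. Therefore $S$ is empty.

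\medskip
If two edges of $G$ had the same head, then by Step~4 each of the two labels would guard the stage of the other. This is impossible, so $G$ is a tree directed away from a root $\zeta$. Each $\zeta_c$ is either this root, or the head of exactly one label, which guards $c$. In the latter case attach $c$ to that label. Then $B$ is a block, $\zeta_c\in E^*\zeta\eta_c$, and the elements $t_i/\zeta$ form a basis of the $E$-span of $H_B$.
\end{proof}

\section{A combinatorial criterion for recurrent trees}\label{sec:rec}

Let $d_c$ be the largest number of vertices of stage $c$ on a root-to-leaf path. We call $\T$ \emph{recurrent} if no label guards a stage and, for all stages $c\ne e$, some vertex of stage $e$ is preceded by $d_c$ vertices of stage $c$. Every one-stage tree is recurrent. For recurrent trees the coordinates of Theorem~\ref{thm:main} take their simplest form.

\begin{lem}\label{lem:rec}
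If $\T$ is recurrent and $V$ is nearly monomial, then every $W_c$ is monomial.
\end{lem}

\begin{proof}
Let $g\in\widehat W_e$. By Lemma~\ref{lem:hull}, for each vertex $v$ of stage $e$, the product $m_vg$ lies in $R$ and has degree at most $d_c$ in each stage $c$. These $m_v$ have no common factor, so $g\in R$. We can choose $m_v$ of degree $d_c$ in any given stage $c\neq e$, and we can choose it of degree $d_e-1$ in $e$. Hence $g\in W_e$, and $\widehat W_e=W_e$.
\end{proof}

Put $\theta_{c,0}=-1$, so that $\theta_{c,0}+\dots+\theta_{c,k_c}=0$. For a leaf $v$ and $i\ge1$, let $a_{c,i}(v)$ be the number of times $\theta_{c,i}$ occurs on the path to $v$. Put $a_{c,0}(v)=d_c-\sum_{i\ge1}a_{c,i}(v)$. Then $m_v=\pm\prod\theta_{c,i}^{a_{c,i}(v)}$ is a form in $\prod_cW_c^{d_c}$. These forms have no common factor, since they span a space containing $\prod_c\theta_{c,0}^{d_c}$, and each $\theta_{c,0}$ is missing from one of them.

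A \emph{weight} is a real vector $\omega=(\omega_{c,i})_{0\le i\le k_c}$ whose minimum in each stage is attained at least twice. Its shortest path length is
\[
\Phi(\omega)=\min_{v\text{ a leaf}}\ \sum_{c,i}a_{c,i}(v)\,\omega_{c,i}.
\]
Let $\Gamma=(\Gamma_c)$ consist of a spanning tree on $\{0,\dots,k_c\}$ for each stage. Define $\omega^\Gamma\le\omega$ by
\[
\omega^\Gamma_{c,i}=\min\bigl\{\max(\omega_{c,p},\omega_{c,q})\bigm| i\text{ lies on the path from $p$ to $q$ in }\Gamma_c\bigr\},
\]
where $p=q=i$ is allowed. We say that $\Gamma$ \emph{fits} $\T$ if $\Phi(\omega^\Gamma)=\Phi(\omega)$ for every weight $\omega$. Both sides are piecewise linear, so this is a finite check on the label counts of the paths.

\begin{thm}\label{thm:rec}
Let $\T$ be recurrent. The normalisation of $X_\T$ is toric if and only if some $\Gamma$ fits $\T$. This condition is necessary for $\T$ to have toric structure, and it is sufficient when $A_\T$ is normal.
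\end{thm}

The theorem follows from Lemmas~\ref{lem:dict}, \ref{lem:forms} and~\ref{lem:rec} and the next proposition. Its proof shows that the new parameters can be taken to be partial sums of labels.

\begin{prop}\label{prop:fit}
Let $\T$ be any staged tree. Some $\Gamma$ fits $\T$ if and only if there are bases $\tau_{c,1},\dots,\tau_{c,k_c}$ of the $W_c$ such that $V$ is nearly monomial in the coordinates $\tau_{c,j}/\tau_{c,1}$.
\end{prop}

\begin{proof}
Given bases $\tau$, let $L_{c,i}$ be the span of those $\tau_{c,j}$ that occur in $\theta_{c,i}$. By Lemma~\ref{lem:forms} and the additivity of Newton polytopes, $V$ is nearly monomial if and only if
\begin{equation}\label{eq:near}
\min_v\sum_{c,i}a_{c,i}(v)\,\nu(L_{c,i})=\min_v\sum_{c,i}a_{c,i}(v)\,\nu(\theta_{c,i})\qquad\text{for every valuation }\nu.
\end{equation}
The inequality $\le$ always holds. We omit the index $c$ when working inside one stage.

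Suppose $\Gamma$ fits. Each edge of $\Gamma_c$ divides $\{0,\dots,k_c\}$ into two parts. Let $\tau_j$ be the sum of the $\theta_i$ over one part for the $j$-th edge. The other part gives $-\tau_j$. Each $\theta_i$ is a signed sum of the $\tau_j$ over the edges at $i$, so the $\tau_j$ form a basis. For a valuation $\nu$, the numbers $\omega_i=\nu(\theta_i)$ form a weight. Both parts for the $j$-th edge contain an index $p$ with $\omega_p\le\nu(\tau_j)$. Hence $\omega^\Gamma_i\le\nu(\tau_j)$ for both endpoints $i$ of that edge. So $\nu(L_i)\ge\omega_i^\Gamma$, and \eqref{eq:near} follows.

Conversely, suppose \eqref{eq:near} holds. Evaluating at $\theta_0,\dots,\theta_{k_c}$ identifies $W_c^*$ with the space of vectors in $K^{k_c+1}$ with sum zero. Let $b_1,\dots,b_{k_c}$ be the basis dual to $\tau$. Each $b_j$ is a linear combination of differences $e_p-e_q$ of unit vectors with $p,q$ in the support of $b_j$. By multilinearity of the determinant, we can pick one such difference for each $j$ so that these are independent. The chosen pairs $\{p,q\}$ are the edges of a spanning tree $\Gamma_c$. We show that $\Gamma$ fits.

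For a weight $\omega$ put
\[
\omega'_i=\max\bigl\{h\bigm| L_i\subseteq\spn(\theta_l\mid\omega_l\ge h)\bigr\}.
\]
We claim that $\omega'\le\omega$ and $\Phi(\omega')=\Phi(\omega)$. Adding a constant in each stage, we may assume $\omega_0=0$. In each stage choose $p\neq q$ of minimal weight. The ratios $\theta_i/\theta_p$ with $i\ne p,q$ are coordinates. Let $\nu$ be the monomial valuation giving them the values $\omega_i-\omega_p$. Then $\nu(\theta_i)=\omega_i$ for all $i$, and $\{f\in W_c\mid\nu(f)\ge h\}=\spn(\theta_l\mid\omega_l\ge h)$. So $\omega'_i=\nu(L_i)$, and the claim follows from \eqref{eq:near}.

In each stage the entries of $\omega'$ are among those of $\omega$, so $\omega'$ is again a weight. Iterating, we reach a weight $\bar\omega\le\omega$ with $\bar\omega'=\bar\omega$ and $\Phi(\bar\omega)=\Phi(\omega)$. Let $J=\{i\mid\bar\omega_i\le h\}$ be non-empty. Then $\spn(\theta_i\mid i\notin J)=\sum_{i\notin J}L_i$ is spanned by some of the $\tau_j$. Its annihilator consists of the vectors supported on $J$, and is therefore spanned by $|J|-1$ of the $b_j$. So $J$ contains $|J|-1$ edges of $\Gamma_c$ and is connected. This shows $\bar\omega^\Gamma=\bar\omega$. Hence $\bar\omega\le\omega^\Gamma\le\omega$, and $\Phi(\omega^\Gamma)=\Phi(\omega)$.
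\end{proof}

In the applications we use that $\Phi$ vanishes on every $0/1$-vector with at most one non-zero entry. This restates that the forms $m_v$ have no common factor.

The method also applies to some trees that are not recurrent. The \emph{time-homogeneous Markov chain} with $k\ge2$ states and $d$ steps is the staged tree model
\[
p_{i_0\dots i_d}=\pi_{i_0}\theta_{i_0,i_1}\cdots\theta_{i_{d-1},i_d}.
\]
It should not be confused with the larger toric model of \cite{TH}, in which the sum-to-one conditions are dropped.

\begin{cor}
For $d\ge2$, the time-homogeneous Markov chain has toric structure if and only if $k=2$.
\end{cor}

\begin{proof}
We have $V=\bigoplus_i\pi_iV_i$, where $V_i=V_i^{(d)}$ is the space of the subtree $\T_i$ for the initial state $i$. For $k=2$ put $x=\theta_{1,2}$ and $y=\theta_{2,1}$. From $V_1^{(d+1)}=(1-x)V_1^{(d)}+xV_2^{(d)}$ and the symmetric formula, induction gives
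\[
V_1=K+xK[x,y]_{\le d-1},\qquad V_2=K+yK[x,y]_{\le d-1}.
\]
So $V$ is monomial in $x,y,\pi_2/\pi_1$.

Let $k\ge3$ and suppose the model is toric. We may assume $K=\overline K$. The toric structure gives a maximal torus, of dimension $n+1$, in the group of graded automorphisms of $A_\T$. As in \cite{KV}, we use that maximal tori are conjugate. We may thus assume that this torus contains the one rescaling the summands $\pi_iV_i$. Then every $V_i$ is monomial.

Take $g\in\widehat W_c$ for a state $c$, and apply Lemma~\ref{lem:hull} to $V_c$. The choices $f=1$ and $f=\theta_{c,c}^{d-1}$ show that $g$ is a polynomial of degree at most one in the transition probabilities. Give weight $d$ to the $\theta_{c,j}$ with $j\ne c$, and weight $-1$ to the variables of the other stages. The terms occurring in $V_c$ have non-negative weight, so $g\in W_c$. Thus each $W_c$ is monomial. By Lemma~\ref{lem:forms} and Proposition~\ref{prop:fit}, some $\Gamma$ fits $\T_1$.

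In $\T_1$ we have $d_1=d$, and $d_j=d-1$ for $j\ge2$. Hence $\Phi$ is positive on the indicator vectors of
\[
\{(1,j),(j,0)\}\ \text{ for }j\ge2,\qquad\{(1,0),(2,0)\},\qquad\{(1,0),(1,1)\}.
\]
For each of these, $\omega^\Gamma$ must keep both non-zero entries. The first two kinds force $0,2,\dots,k$ to be leaves of $\Gamma_1$. Then $1$ lies between $2$ and $3$, so $\omega^\Gamma_{1,1}=0$ for the third. This is a contradiction.
\end{proof}

\section{One-stage tree models}\label{sec:one}

Let $\T$ have depth $d$ and a single stage, with labels $\theta_1,\dots,\theta_k$. In this section we treat the labels as indeterminates and put $z=\theta_1+\dots+\theta_k$. Then $W=K[\theta]_1$, the space $V$ is the span of the forms $z^{d-\deg m_v}m_v$, and $A_\T=K[V]$. The following converse of \cite[Theorem~5.3]{GMN} needs no normality assumption.

\begin{thm}\label{thm:one}
A one-stage tree $\T$ has toric structure over $K$ if and only if an invertible $K$-linear substitution of $\theta_1,\dots,\theta_k$ maps $A_\T$ onto $A_{\T'}$ for a one-stage SIP-tree $\T'$. One can choose $\T'$ so that the first child of every vertex is a leaf.
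\end{thm}

\begin{proof}
The condition is sufficient by \cite[Theorem~5.3]{GMN}. Suppose $\T$ is toric. By Lemmas~\ref{lem:dict}, \ref{lem:forms} and~\ref{lem:rec}, $V$ is spanned by monomials in a basis $\tau_1,\dots,\tau_k$ of $W$. So is
\[
U=\{u\in K[\theta]_{d-1}\mid uW\subseteq V\}.
\]
Number the basis so that $\tau_1$ occurs in $z$. As $z^d\in V$, we have $\tau_1^d\in V$.

The form of an internal vertex is $zu$ with $u\in U$, and its children have the forms $\theta_iu$. In particular $V=UW$. Put $Z=U\cdot\spn(\tau_2,\dots,\tau_k)$. Modulo $Z$, each $\theta_iu$ is a multiple of $zu$. Hence $Z$ has codimension at most one in $V$. It is spanned by monomials and does not contain $\tau_1^d$, so it contains all other monomials of $V$.

For each monomial $u\ne\tau_1^{d-1}$ of $U$ we can therefore choose a monomial $u'\in U$ and an index $i\ge2$ with $u\tau_1=u'\tau_i$. Make $u$ the $i$-th child of $u'$. The degree in $\tau_1$ increases from $u$ to $u'$, so the monomials of $U$ form a tree with root $\tau_1^{d-1}$. Add all missing children as leaves, and call the result $\T'$. Every first child in $\T'$ is a leaf. The substitution $\tau_1\mapsto z$, $\tau_i\mapsto\theta_i$ for $i\ge2$, maps $V=UW$ onto $V_{\T'}$.
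\end{proof}

A \emph{caterpillar} is a tree whose internal vertices form a path from the root, called its spine. Maraj and Pal showed by computer that a caterpillar with three labels and depth four is not toric \cite{MP}. We can now decide all one-stage caterpillars. Those with $k=2$ are toric by \cite[Theorem~6.5]{GMN}.

\begin{cor}
A one-stage caterpillar with $k\ge3$ labels has toric structure if and only if some label does not occur on its spine. Otherwise not even the normalisation of $X_\T$ is toric.
\end{cor}

\begin{proof}
If a label is missing from the spine, the tree is SIP. Suppose all labels occur and $\Gamma$ fits. For each $i\ge1$, the function $\Phi$ is positive on the indicator vector of $\{0,i\}$. So $\{1,\dots,k\}\setminus\{i\}$ is connected in $\Gamma$. Then $\{1,\dots,k\}$ is a subtree with at least three vertices, all of which are leaves. This is impossible, and Theorem~\ref{thm:rec} applies.
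\end{proof}

\begin{ex}
Let $k=4$ and $d=3$. Let the internal vertices be the root, its children, and the vertices reached by $\theta_i$ followed by $\theta_j$ with $i\le2<j$. This tree is neither balanced nor SIP. The space
\[
V=zK[\theta]_2+\spn(\theta_1,\theta_2)\spn(\theta_3,\theta_4)\,W
\]
is spanned by monomials in $z,\ \theta_1,\ \theta_1+\theta_2,\ \theta_3$. Up to sign, these are the partial sums for the spanning tree with edges $04,12,24,34$.
\end{ex}

\begin{ex}
Normality cannot be dropped from Theorem~\ref{thm:rec}. Let $k=3$ and $d\ge7$. Take the full tree of depth $d-1$, and give children to the three leaves with $m_v=\theta_i^{d-1}$. Then $V=zK[\theta]_{d-1}+\sum_i\theta_i^{d-1}W$ has no base points on $\mathbb P^2$, which is therefore the normalisation of $X_\T$.

Suppose $V$ is spanned by monomials in a basis $\tau$. Modulo $z$ it has dimension at most six, so $\{\ell\in W\mid \ell K[\theta]_{d-1}\subseteq V\}=Kz$. Hence $z$ is proportional to some $\tau_j$. Modulo $z$, each $\theta_i^d$ is then a binary form with at most six terms, and so a power of one of the two variables. But $\theta_1,\theta_2,\theta_3$ are pairwise independent modulo $z$. Thus $\T$ is not toric.
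\end{ex}

\section{Dependence on the base field}\label{sec:field}

The conditions in \cite{GMN} and in Theorem~\ref{thm:rec} do not depend on $K$, and the resulting coordinates are rational. In this section we show that, in general, the linear transformations in Theorem~\ref{thm:main} can be forced to solve arbitrary polynomial equations in one variable.

\begin{thm}\label{thm:univ}
Let $\cC\subseteq\Q[\xi_1,\dots,\xi_q]_3$ be any space of cubic forms. There is a binary staged tree with the following property. It has toric structure over $K$ if and only if $\cC\otimes K$ is spanned by monomials after a $K$-linear change of $\xi_1,\dots,\xi_q$.
\end{thm}

We encode $\cC$ by elementary symmetric polynomials in linear forms, a way of representing forms that was studied by Shpilka \cite{Sh}. Choose rational linear forms $\lambda_1,\dots,\lambda_m$ and a family $\mathcal J$ of subsets of $\{1,\dots,m\}$ such that:
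\begin{itemize}
\item the $\lambda_i$ span $\Q[\xi]_1$ and add up to zero;
\item $\sum_{i\in J}\lambda_i=0$ for each $J\in\mathcal J$, and the cubics $\sum_{i\in J}\lambda_i^3$ span $\cC$.
\end{itemize}
To see that this is possible, note that every rational cubic has a positive multiple which is a sum of cubes of rational linear forms. Write a basis of $\cC$ in this way. Replace each form $\lambda$ by the three forms $2\lambda,-\lambda,-\lambda$, whose cubes add up to $6\lambda^3$. Finally append the forms $\pm\xi_j$.

We name a binary stage after its first label. Take binary stages $x_1,\dots,x_m$, and put
\[
s_i=x_1\cdots x_i,\qquad r_i=x_1\cdots x_{i-1}(1-x_i).
\]
Then $s_i=1-r_1-\dots-r_i$, and we grade $K[s]=K[r]$ by the degree in $r$. Let $\sigma\colon K[r]\to K[\xi]$ be the graded surjection with $\sigma(s_i-1)=\lambda_i$. Put
\[
U=\{f\in K[r]_{\le d}\mid\text{the cubic part of $\sigma(f)$ lies in }\cC\otimes K\}.
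\]

\begin{lem}\label{lem:span}
For large $d$, the space $U$ is spanned by products of at most $d$ factors taken from $r_1,\dots,r_m,s_1,\dots,s_m$. The number $d$ and the products can be chosen independently of $K$.
\end{lem}

\begin{proof}
The monomials in $r$ of degree at most $d$ and different from three lie in $U$. So it is enough to find products whose cubic parts span $U\cap K[r]_3$.

The kernel of $\sigma$ in degree three is spanned by the forms $r_ir_j\sum_lN_l(s_l-1)$, where $N\in\Z^m$ satisfies $\sum_lN_l\lambda_l=0$. Since $(1,\dots,1)$ is a solution, the non-negative solutions suffice. For these, the form is the cubic part of $r_ir_js^N$.

For $J\in\mathcal J$, the cubic part of $\sigma(\prod_{i\in J}s_i)$ is the third elementary symmetric polynomial in the $\lambda_i$, $i\in J$. By Newton's identities it equals $\frac13\sum_{i\in J}\lambda_i^3$. These cubics span $\cC$.
\end{proof}

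\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Fix $d\ge5$ as in Lemma~\ref{lem:span}. List $M$ products of at most $d$ of the $r_i$ and $s_i$, such that the first ones span $U$ and all of them together span $K[r]_{\le d}$. Write out each product, factor by factor, as a word in the labels $x_i$ and $1-x_i$. Take a path carrying this word, and give each vertex before its end its missing child as a leaf. All vertices $v$ of the resulting tree have $m_v\in K[r]_{\le d}$. For the products that span $U$, make the end of the path a vertex of one further binary stage $y$.

Now take the full binary tree of depth $M$ in another new stage $w$. It has $M$ leaves with $m_v$ equal to $\mu=w^{M-1}(1-w)$. Attach our $M$ trees to these leaves. The resulting tree $\T$ has
\[
V=K[w]_{\le M}+\mu K[r]_{\le d}+\mu y\,U\ \subseteq\ K[w,r,y].
\]

Suppose $\cC\otimes K$ is spanned by monomials in a basis of $K[\xi]_1$. Lift this basis along $\sigma$, and complete it to a basis of $K[r]_1$ by elements of $\ker\sigma$. Then $U$ is spanned by monomials in this basis. So $V/w^M$ is spanned by monomials in this basis, $y$ and $(1-w)/w$. Hence $\T$ is toric.

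Conversely, suppose $V$ is monomial in some coordinates. We claim that $H=K[r]_{\le1}$ and $W_y$ are monomial. Let $h\in F$ satisfy $\nu(h)\ge\nu(V)$ for all $\nu$. Then $h$ is a polynomial of degree at most $M$ in $w$, at most $d$ in $r$, and at most $1$ in $y$. Its coefficient of $y$ is divisible by $\mu$. To see this, give $(w,y)$ the weights $(1,1-M)$, and then give $(1-w,y)$ the weights $(1,-1)$. Its part of degree $d$ in $r$ is also divisible by $\mu$. To see this, give all $r_i$ the weight $(1-M)/d$, respectively $-1/d$, in place of the weight on $y$.

Now we use Lemma~\ref{lem:hull}. For $g\in\widehat H$, the statements above apply to $h=\mu g$ and $h=\mu yr_1^{d-1}g$. They show that $\mu g$ is a polynomial divisible by $\mu$, free of $y$, and of degree at most $1$ in $r$ and $M$ in $w$. So $g\in H$. For $g\in\widehat W_y$, they apply to $\mu g$ and $\mu r_1^dg$, and show in the same way that $g\in W_y$. This proves the claim.

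Since $V$ and $W_y$ are monomial, so is $\{f\mid fW_y\subseteq V\}=\mu U$, and hence so is $U$. As a subspace of $H^d$, it contains the coprime forms $1^d$ and $r_1^d$. By Lemma~\ref{lem:forms}, it is spanned by monomials in a basis of $H$. Its annihilator in $\operatorname{Sym}^dH^*$ is then spanned by monomials in the dual basis.

Let $P\in H^*$ be evaluation at $r=0$, and embed $\Lambda=K[\xi]_1^*$ in $H^*$ by means of $\sigma$ and the decomposition $H=K\oplus K[r]_1$. The annihilator of $U$ is $P^{d-3}\cC^\perp$, where $\cC^\perp\subseteq\operatorname{Sym}^3\Lambda$ is the annihilator of $\cC\otimes K$. By unique factorisation, $\cC^\perp$ is spanned by products of three dual basis vectors. The linear factors of a non-zero element of $\operatorname{Sym}^3\Lambda$ lie in $\Lambda$. So the vectors that occur extend to a basis of $\Lambda$. In the basis of $K[\xi]_1$ dual to it, $\cC\otimes K$ is spanned by monomials.
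\end{proof}

\begin{cor}\label{cor:field}
For every non-constant $f\in\Q[X]$ there is a binary staged tree which has toric structure over $K$ if and only if $f$ splits into linear factors over $K$. In particular, some binary staged tree is toric over $\mathbb C$ but not over $\R$.
\end{cor}

\begin{proof}
We may assume that $f$ is squarefree, of degree $q$. Let $\cC$ be the space of rational cubics vanishing at the points $(1:\alpha:\dots:\alpha^{q-1})$, where $\alpha$ runs through the roots of $f$. These $q$ points are linearly independent, and they are the whole zero set of $\cC$. If they are defined over $K$, take them as coordinate points. Then $\cC\otimes K$ is spanned by monomials. Conversely, the zero set of a set of monomials, if finite, consists of coordinate points, and these are defined over $K$. For the last statement take $f=X^2+1$.
\end{proof}

In particular, a positive answer from the tests over $\mathbb C$ in \cite{KV,BDGMM} does not guarantee a real change of variables as asked for in \cite{GMN}.

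\section{Further directions}\label{sec:further}

Theorem~\ref{thm:main} describes all toric structures of all staged trees, but it leaves the choice of the bases to linear algebra. It is not a test on the coloured tree alone. By Corollary~\ref{cor:field}, no such test can be valid over all fields. By Theorem~\ref{thm:univ}, a test over a fixed field would have to decide whether an arbitrary space of rational cubics has a monomial basis.

These obstructions do not concern the normalisation. For the trees of Section~\ref{sec:field} it is always toric over $\Q$, since in the coordinates $r$, $y$, $(1-w)/w$ the space $V/w^M$ contains the monomials at all vertices of its Newton polytope. We have not been able to remove the recurrence hypothesis from Theorem~\ref{thm:rec}.

\begin{que}
Is there a combinatorial criterion for the normalisation of $X_\T$ to be toric, valid for all staged trees?
\end{que}

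The construction in Section~\ref{sec:field} uses many stages, which leaves a second question.

\begin{que}
If a one-stage tree has toric structure over $\mathbb C$, can the substitution in Theorem~\ref{thm:one} be chosen over $\Q$?
\end{que}

\begin{thebibliography}{99}

\bibitem{B} D.~N. Bernstein. The number of roots of a system of equations. \emph{Funct. Anal. Appl.}, 9:183--185, 1975.

\bibitem{BDGMM} B.~Biaggi, J.~Draisma, F.~Gesmundo, A.~Maraj, and M.~Mi\v{s}inov\'a. Computing the continuous symmetries of a parametrized variety. arXiv:2607.02676, 2026.

\bibitem{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck. \emph{Toric Varieties}. American Mathematical Society, 2011.

\bibitem{DG} E.~Duarte and C.~G\"orgen. Equations defining probability tree models. \emph{J. Symbolic Comput.}, 99:127--146, 2020.

\bibitem{EG} A.~Esterov and G.~Gusev. Systems of equations with a single solution. \emph{J. Symbolic Comput.}, 68:116--130, 2015. Numbering as in arXiv:1211.6763.

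\bibitem{GKS} M.~Garrote-L\'opez, N.~Kushnerchuk, and L.~Solus. On unirational varieties with poset parameterizations. arXiv:2607.17777, 2026.

\bibitem{GMN} C.~G\"orgen, A.~Maraj, and L.~Nicklasson. Staged tree models with toric structure. \emph{J. Symbolic Comput.}, 113:242--268, 2022. arXiv:2107.04516.

\bibitem{GS} C.~G\"orgen and J.~Q. Smith. Equivalence classes of staged trees. \emph{Bernoulli}, 24(4A):2676--2692, 2018.

\bibitem{KV} T.~Kahle and J.~Vill. Efficiently deciding if an ideal is toric after a linear coordinate change. arXiv:2408.14323, 2024.

\bibitem{MP} A.~Maraj and A.~Pal. Symmetry Lie algebras of varieties with applications to algebraic statistics. arXiv:2309.10741, 2023.

\bibitem{N} L.~Nicklasson. Toric and non-toric Bayesian networks. arXiv:2208.06294, 2022.

\bibitem{Sh} A.~Shpilka. Affine projections of symmetric polynomials. \emph{J. Comput. System Sci.}, 65(4):639--659, 2002.

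\bibitem{SA} J.~Q. Smith and P.~E. Anderson. Conditional independence and chain event graphs. \emph{Artificial Intelligence}, 172(1):42--68, 2008.

\bibitem{TH} A.~Takemura and H.~Hara. Markov chain Monte Carlo test of toric homogeneous Markov chains. arXiv:1004.3599, 2010.

\end{thebibliography}

\end{document}
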